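\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Pcr}{\mathcal{P}_{\mathrm{Cram}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}[1]{\mathbb{E}[#1]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}

\begin{document}

\title[]{Non-negative additive statistics on convolution semigroups}
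\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the non-negative functionals of probability measures that are additive under convolution, assuming neither continuity nor measurability. On the measures with finite $p$-th moment they are the multiples of the variance if $2 \le p \le \infty$, and they vanish if $p<2$. In particular, zero is the only one defined on all probability measures. This answers two questions of Fritz, Mu and Tamuz. On the measures with an exponential moment there are many more, and we find them all: each is uniquely a mixture of normalized log-moduli of the characteristic function plus a weighted count of its real zeros. The variance stops being unique exactly at the threshold of quasi-analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Addition of independent random variables turns the set $\P$ of probability measures on $\R$ into a commutative semigroup under convolution. An \emph{additive statistic} is a homomorphism from $\P$, or from one of its sub-semigroups, to the reals. The two basic examples each have one further elementary property: the expectation respects the stochastic order, and the variance is non-negative. Fritz, Mu and Tamuz~\cite{FMT} proved that the first property singles out the expectation. This paper is about the second.

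Non-negativity is the least that one can ask of a measure of dispersion. For an additive statistic, it says that adding independent noise never lowers the value. It also has an economic reading. Suppose that a price is assigned to every risky payoff, that prices add across independent payoffs, and that no payoff is priced above its mean. Then the risk premium, which is the mean minus the price, is a non-negative additive statistic, and one would like to know whether it must be proportional to the variance.

Two forms of this problem are posed in~\cite{FMT}. Does $\P$ carry a non-zero non-negative additive statistic? And do the measures with all moments carry one that is not continuous? We show that both answers are negative. Additivity and non-negativity alone characterize the variance on the measures with finite $p$-th moment, for each $p \geq 2$, and leave only the zero statistic for $p<2$. The same holds in every finite dimension.

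For lighter tails the picture changes, in a way that has no counterpart for monotone statistics. Under Cram\'er's condition the non-negative additive statistics form a large cone, some of whose members are not measurable. We describe this cone completely. We also locate the transition between the two regimes. For example, the variance is unique on the measures that integrate $\exp(|x|/(\log |x|)^\beta)$ at infinity if and only if $\beta>1$.

\subsection{Related literature}

Ruzsa and Sz\'ekely~\cite{RS} extend the expectation to an additive statistic on all of $\P$, so additivity by itself allows very irregular behavior. Earlier classifications therefore assume either continuity or monotonicity for a stochastic order.

Continuous statistics were classified by Mattner~\cite{M99,M04}, who extended a theorem of Hal\'asz. For a topology of polynomially weighted total variation, they are the linear combinations of the cumulants that exist on the domain. In particular, the multiples of the variance are the only \emph{continuous} non-negative ones on the measures with all moments. This is the closest predecessor of our Theorem~\ref{thm:var}.

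Among monotone statistics, those for the usual stochastic order are the multiples of the expectation, both under a moment condition of order $p\ge1$ and under Cram\'er's condition~\cite{FMT}. For compactly supported measures, Mu, Pomatto, Strack and Tamuz~\cite{MPST} show that they are the mixtures of normalized cumulant-generating functions. Our Theorem~\ref{thm:cramer} is a representation of the same kind. Monotonicity for the convex order leads to the variance. This was shown by Pomatto, Strack and Tamuz~\cite{PST} when all moments exist, and recently by Whitmeyer~\cite{W} when a $p$-th moment exists. Their hypothesis compares every measure with all of its mean-preserving spreads, whereas ours needs only the comparison with a point mass; see Section~\ref{sec:premia}.

Our proofs borrow several ideas. Passing to convolution quotients, and to the behavior of the characteristic function near zero, goes back to~\cite{RS,M99}. The local arguments of Section~\ref{sec:var} are those of the Wiener--L\'evy theorem in Beurling's weighted algebras~\cite{Do}. Obtaining a contradiction by accumulating many small measures with large values is a device used in~\cite{FMT,W}. Laplace noise is used to create positivity in~\cite{MPSTb,FMT}. Saddle-point estimates for high powers are due to Richter~\cite{Ri}, and were applied to positivity of coefficients in~\cite{DA,BE}. The step that makes Theorems~\ref{thm:cramer} and~\ref{thm:threshold} possible is Lemma~\ref{lem:powers}, in which a \emph{single} Laplace measure makes all high powers of a signed measure positive.

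\section{Main definitions and results}

Let $\P(\R^d)$ be the set of Borel probability measures on $\R^d$; we omit the space when $d=1$. If $\cS$ is a sub-semigroup, a \emph{non-negative additive statistic} on $\cS$ is a map $\varphi\colon\cS\to[0,\infty)$ with
\[
  \varphi(\mu*\nu)=\varphi(\mu)+\varphi(\nu)\qquad\text{for all }\mu,\nu\in\cS.
\]
Nothing else is assumed about $\varphi$. We write $\hat\mu(t)=\int\ee^{it\cdot x}\,\dd\mu(x)$.

For $0<p<\infty$, let $\P^p(\R^d)$ consist of the measures with finite $p$-th moment. Put $\P^0(\R^d)=\P(\R^d)$ and $\P^\infty(\R^d)=\bigcap_{p<\infty}\P^p(\R^d)$. Each positive semidefinite quadratic form $Q$ on $\R^d$ gives a non-negative additive statistic on $\P^2(\R^d)$, namely
\[
  \Var_Q(\mu)=\int Q(x-\E{\mu})\,\dd\mu(x).
\]
For $d=1$ these are the maps $c\Var$ with $c\ge0$. Our first result says that there are no others.

\begin{maintheorem}
\label{thm:var}
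Let $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For $2\le p\le\infty$, the non-negative additive statistics on $\P^p(\R^d)$ are exactly the maps $\Var_Q$.
\item For $0\le p<2$, zero is the only non-negative additive statistic on $\P^p(\R^d)$. In particular, this is so on $\P(\R^d)$.
\end{enumerate}
\end{maintheorem}

Next, let $\Pcr$ be the semigroup of measures on $\R$ with $\int\ee^{a|x|}\,\dd\mu(x)<\infty$ for some $a>0$, which may depend on $\mu$. For such $\mu$, the function $\hat\mu$ is holomorphic near the real line, so its order of vanishing $\ord_t\hat\mu$ at a real point $t$ is finite. Define also
\[
  \hat V_\mu(t)=-\frac{2}{t^2}\log|\hat\mu(t)|\quad(t>0),\qquad \hat V_\mu(0)=\Var(\mu).
\]
Both $\ord_t\hat\mu$ and $\hat V_\mu(t)$ are additive and non-negative, although the latter is infinite at the zeros of $\hat\mu$.

Let $\sigma$ be a finite positive Borel measure on $[0,\infty)$, and let $w\colon(0,\infty)\to[0,\infty)$ be any function. We call $(\sigma,w)$ \emph{admissible} if
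\begin{enumerate}[label=(\alph*)]
\item $\int\ee^{ct}\,\dd\sigma(t)<\infty$ for every $c>0$, and
\item the function
\[
  U(x)=w(x)+\int\log^+\frac1{|t-x|}\,\dd\sigma(t)
\]
is finite for every $x>0$, and is $O(\ee^{-cx})$ as $x\to\infty$ for every $c>0$.
\end{enumerate}

\begin{maintheorem}
\label{thm:cramer}
The non-negative additive statistics on $\Pcr$ are exactly the maps
\begin{equation}
\label{eq:rep}
  \varphi(\mu)=\int_{[0,\infty)}\hat V_\mu(t)\,\dd\sigma(t)+\sum_{t>0}w(t)\ord_t\hat\mu
\end{equation}
with $(\sigma,w)$ admissible. The pair $(\sigma,w)$ is determined by $\varphi$.
\end{maintheorem}

Our third result finds the boundary between these two behaviors. By a \emph{weight} we mean a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. Weights are subadditive, so
\[
  \P^\omega(\R^d)=\Big\{\mu\in\P(\R^d)\,:\,\int\ee^{\omega(|x|)}\,\dd\mu(x)<\infty\Big\}
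\]
is a semigroup. The weight $p\log(1+x)$ gives $\P^p(\R^d)$. The decisive condition is
\begin{equation}
\label{eq:nqa}
  \int_1^\infty\frac{\omega(x)}{x^2}\,\dd x<\infty.
\end{equation}

\begin{maintheorem}
\label{thm:threshold}
Let $\omega$ be a weight and $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:nqa} holds, then the non-negative additive statistics on $\P^\omega(\R^d)$ are the maps $\Var_Q$ when $\P^\omega(\R^d)\subseteq\P^2(\R^d)$, and only zero otherwise.
\item If \eqref{eq:nqa} fails and $s\mapsto\omega(\ee^s)$ is convex for large $s$, then $\P^\omega(\R^d)$ carries uncountably many linearly independent non-negative additive statistics.
\end{enumerate}
\end{maintheorem}

The convexity assumption in (ii) is the usual regularity condition in the theory of quasi-analytic classes. It holds for the weights that equal $x/(\log x)^\beta$ for large $x$.

\section{Proof of Theorem~\ref{thm:var}: Uniqueness of the variance}
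\label{sec:var}

We work in a generality that will also serve for Theorem~\ref{thm:threshold}. In this section $\cS$ is one of the following:
\begin{itemize}
\item $\P^\omega(\R^d)$ for a weight satisfying \eqref{eq:nqa}, in which case we put $\omega_j=\omega$ for all $j\ge1$;
\item $\P^\infty(\R^d)$, in which case we put $\omega_j(x)=j\log(1+x)$.
\end{itemize}
In both cases $\omega_j(x)=o(x)$, since $\omega_j(x)/x\le\int_x^\infty\omega_j(y)y^{-2}\,\dd y$.

Let $\cA$ be the algebra of real signed measures $\alpha$ for which all the norms
\[
  \|\alpha\|_j=\int\ee^{\omega_j(|x|)}\,\dd|\alpha|(x)
\]
are finite. These norms are submultiplicative and non-decreasing in $j$, and $\cS$ is the set of probability measures in $\cA$. We write $\|\alpha\|$ for the total variation norm and identify densities with measures. For a function $u$ on $\R^d$, let $u_r(x)=r^du(rx)$.

\begin{lemma}
\label{lem:kernels}
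There are a probability density $\rho$ and a real function $v$ on $\R^d$ such that $\hat\rho$ is smooth and compactly supported, $\hat v=1$ near $0$, and $\rho_r,v_r\in\cA$ for all $0<r\le1$.
\end{lemma}

\begin{proof}
We use the following classical theorem of Paley--Wiener and Ingham \cite[Section~IV.D]{Ko}. If $\tilde\omega\ge0$ is non-decreasing and satisfies \eqref{eq:nqa}, then there is a non-zero continuous function $\psi$ on $\R$ with compactly supported Fourier transform and $|\psi(x)|\le\ee^{-\tilde\omega(|x|)}$.

Take $\tilde\omega$ to be $\omega_1(x)+\log(1+x)$ multiplied by a function that increases to infinity slowly enough to preserve \eqref{eq:nqa}. Then $\psi(x)=O(\ee^{-N\omega_j(|x|)}(1+|x|)^{-N})$ for all $N$ and $j$. After a translation, $\psi(0)\neq0$. Let $\rho(x)$ be the probability density proportional to $\prod_i|\psi(x_i)|^2$. Its Fourier transform is smooth and compactly supported.

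Let $v(x)$ be a real multiple of $\rho(x)\prod_i\sin(Tx_i)/x_i$. Then $\hat v$ is proportional to the convolution of $\hat\rho$ with the indicator of $[-T,T]^d$. For large $T$, this convolution equals $\int\hat\rho=(2\pi)^d\rho(0)>0$ near the origin, so the multiple can be chosen to make $\hat v=1$ there. Finally, $|v|\le C\rho$, and $\omega_j(x/r)\le\omega_j(x)/r$ by concavity. Hence $\rho_r,v_r\in\cA$.
\end{proof}

For positive $\alpha\in\cA$, let $e(\alpha)=\ee^{-\|\alpha\|}\sum_{k\ge0}\alpha^{*k}/k!\in\cS$ be the compound Poisson measure. Its characteristic function is $\exp(\hat\alpha-\hat\alpha(0))$. Fix a non-negative additive statistic $\varphi$ on $\cS$, and put
\begin{equation}
\label{eq:f}
  f(x)=\varphi(e(\delta_x)),\qquad x\in\R^d.
\end{equation}
The next proposition shows that this one function determines $\varphi$.

\begin{proposition}
\label{prop:local}
\leavevmode
\begin{enumerate}[label=(\roman*)]
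\item The function $f$ is continuous, $f(0)=0$, and $0\le f(x)\le C\ee^{\omega_j(|x|)}$ for some $C$ and $j$.
\item For every $\mu\in\cS$ there is $\alpha\in\cA$ such that $\hat\alpha=\log\hat\mu$ near $0$ and $\varphi(\mu)=\int f\,\dd\alpha$.
\item If $f$ has at most polynomial growth, then it is a polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\mu,\nu\in\cS$ have $\hat\mu=\hat\nu$ near $0$, then $\mu*\rho_r=\nu*\rho_r$ for small $r$. Therefore
\begin{equation}
\label{eq:germ}
  \hat\mu=\hat\nu\text{ near }0\quad\Longrightarrow\quad\varphi(\mu)=\varphi(\nu).
\end{equation}

The map $\ell(\alpha)=\varphi(e(\alpha))$ is additive and non-negative on the positive cone of $\cA$. It is thus positively homogeneous, and extends to a positive linear functional on $\cA$. We claim that $|\ell(\alpha)|\le C\|\alpha\|_j$ for some $C$ and $j$. Otherwise, since $|\ell(\alpha)|\le\ell(|\alpha|)$, we could find positive $\alpha_j\in\cA$ with $\|\alpha_j\|_j\le2^{-j}$ and $\ell(\alpha_j)\ge j$. Their sum would lie in $\cA$, and $\ell$ would be at least $j$ on it for every $j$.

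Applying \eqref{eq:germ} to $e(\alpha^+)$ and $e(\alpha^-)$ gives
\begin{equation}
\label{eq:vanish}
  \hat\alpha=0\text{ near }0\quad\Longrightarrow\quad\ell(\alpha)=0.
\end{equation}
In particular $\ell(\alpha)=\ell(\alpha*v)$, and $f(x)=\ell(\delta_x)=\ell(\delta_x*v)$. The map $x\mapsto\delta_x*v$ is continuous for $\|\cdot\|_j$, and its norm is at most $\ee^{\omega_j(|x|)}\|v\|_j$. This proves (i). Moreover, $\alpha*v=\int\delta_x*v\,\dd\alpha(x)$ as a Bochner integral in the completion of $(\cA,\|\cdot\|_j)$, so
\begin{equation}
\label{eq:ell}
  \ell(\alpha)=\int f\,\dd\alpha\qquad\text{for all }\alpha\in\cA.
\end{equation}

For (ii), let $\theta=(\mu-\delta_0)*v_r\in\cA$. Then
\[
  \|\theta\|\le\int\|v(\cdot-rx)-v\|_{L^1}\,\dd\mu(x),
\]
which tends to zero with $r$. Fix $r$ with $\|\theta\|<1$. We claim that the spectral radius of $\theta$ for each norm $\|\cdot\|_i$ is at most $\|\theta\|$. Indeed, write $\theta=\theta_1+\theta_2$, where $\theta_1$ is the restriction of $\theta$ to a ball of radius $T$. Then $\|\theta_1^{*k}\|_i\le\ee^{\omega_i(kT)}\|\theta\|^k$ with $\omega_i(kT)=o(k)$, while $\|\theta_2\|_i$ is small for large $T$. The claim follows because the spectral radius is subadditive in a commutative Banach algebra.

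Thus $\alpha=\sum_{k\ge1}(-1)^{k+1}\theta^{*k}/k$ lies in $\cA$. Near the origin we have $\hat\alpha=\log(1+\hat\theta)=\log\hat\mu$, and in particular $\hat\alpha(0)=0$. So the characteristic functions of $\mu*e(\alpha^-)$ and $e(\alpha^+)$ agree near $0$. By \eqref{eq:germ} and \eqref{eq:ell}, $\varphi(\mu)=\ell(\alpha)=\int f\,\dd\alpha$.

For (iii), fix $t_0\ne0$ and let $s(x)=\rho_r(x)\cos(t_0\cdot x)$. For small $r$, this is a Schwartz function in $\cA$ with $\hat s=0$ near $0$ and $\hat s(\pm t_0)=1/2$. By \eqref{eq:vanish} and \eqref{eq:ell}, $\int f(x+y)s(x)\,\dd x=0$ for all $y$. Hence the tempered distribution $\hat f$ vanishes near $\pm t_0$. Its support is therefore contained in $\{0\}$, and $f$ is a polynomial.
\end{proof}

It is now enough to understand $f$ in dimension one.

\begin{lemma}
\label{lem:lines}
Suppose that, on the one-dimensional version of $\cS$, every non-negative additive statistic has $f(x)=cx^2$ for some $c$. Then in every dimension, $\varphi=0$ or else $\cS\subseteq\P^2(\R^d)$ and $\varphi=\Var_Q$ for some $Q$.
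\end{lemma}

\begin{proof}
Restricting $\varphi$ to the measures carried by a line through the origin shows that $f(sx)=s^2f(x)$ for $s\in\R$. Being continuous, $f$ has quadratic growth, and so it is a polynomial by Proposition~\ref{prop:local}(iii). It is thus a positive semidefinite quadratic form $Q$. If $Q=0$, then $\varphi=0$ by part (ii). Otherwise part (i) gives $|x|^2=O(\ee^{\omega_j(|x|)})$, so every element of $\cA$ has a finite second moment. Differentiating $\hat\alpha=\log\hat\mu$ twice at $0$ then gives $\varphi(\mu)=\int Q\,\dd\alpha=\Var_Q(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $\cS=\P^p$ in dimension one, with $0\le p\le\infty$. By Proposition~\ref{prop:local}, $f$ is a polynomial with $f(0)=0$. Suppose that $f(x)=\sum_{k=1}^Nc_kx^k$ with $c_N\neq0$. Part (i) forces $N\le p$, and part (ii) gives
\[
  \varphi(\mu)=\sum_{k=1}^Nc_k\kappa_k(\mu),
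\]
where $\kappa_k$ is the $k$-th cumulant. Dilating $\mu$ by a large factor shows that $c_N\kappa_N(\mu)\ge0$ for all compactly supported $\mu$.

This is impossible for $N=1$. It is also impossible for $N\ge3$. Indeed, the cumulants of a Bernoulli measure with parameter $q$ satisfy $\kappa_N(q)=q(1-q)\kappa_{N-1}'(q)$. The polynomial $\kappa_{N-1}(q)=q+O(q^2)$ vanishes at $0$ and $1$, so its derivative takes both signs in between.

Hence $N=2$. Since $\varphi(\delta_x)=c_1x$ is non-negative for all $x$, we get $c_1=0$. Lemma~\ref{lem:lines} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:cramer}: Cram\'er's condition}

On $\Pcr$ the argument above has no starting point, because no characteristic function has compact support. Instead, we extend $\varphi$ to a large class of holomorphic functions and show that it is monotone in their modulus on the real line.

A \emph{strip} is a set $S_a=\{z:|\im z|<a\}$. We identify holomorphic functions that agree on some strip. Call $h$ \emph{Hermitian} if $h(-\bar z)=\overline{h(z)}$. In that case $h$ is real on the imaginary axis, and $|h|$ is even on $\R$. We use two classes of Hermitian functions, each holomorphic on some strip:
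\begin{itemize}
\item the semigroup $\cH$ of those $h$ with $h(0)=1$ and $|h(z)|\le\exp(C\ee^{c|z|})$ for some $C,c$;
\item the real vector space $\cL$ of those $u$ with $u(0)=0$ and $|u(z)|\le C\ee^{c|z|}$ for some $C,c$.
\end{itemize}
The semigroup $\cH$ contains the group $\ee^{\cL}$, and also $\hat\mu$ for every $\mu\in\Pcr$. We will use the functions $k_c(z)=\cosh(cz)-1$ in $\cL$, which satisfy
\begin{equation}
\label{eq:kc}
  \re k_c(z)\ge\tfrac12\cosh(c\re z)-1\qquad\text{on }S_{1/c}.
\end{equation}

The following lemma is the key step. Recall that $L_r(t)=r^2/(r^2+t^2)$ is the characteristic function of a Laplace measure.

\begin{lemma}
\label{lem:powers}
Suppose that $g\in\cH$ satisfies $|g(t)|<1$ for real $t\ne0$, that $(\log g)''(0)<0$, and that $|g(z)|\le C\ee^{-|\re z|}$ on some strip. Then there is $r>0$ such that, for all large $n$, the function $g^nL_r$ is the characteristic function of a measure in $\Pcr$.
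\end{lemma}

\begin{proof}
The function $K(\tau)=\log g(-i\tau)$ is real and analytic for small real $\tau$, and $K''(0)>0$. Put
\[
  g_\tau(t)=\ee^{-iK'(\tau)t-K(\tau)}\,g(t-i\tau).
\]
Then $\log g_\tau(t)=-K''(\tau)t^2/2+O(|t|^3)$ near $t=0$, uniformly in small $\tau$. By the hypotheses and continuity, we can choose first $c,\delta>0$ and then $r>0$ so that the following hold for $|\tau|\le2r$:
\begin{gather*}
  K''(\tau)\ge c,\qquad |g_\tau(t)|\le\ee^{-ct^2}\ \text{ for }|t|\le\delta,\\
  \sup_{|\tau|\le2r}\,\sup_{|t|\ge\delta}|g_\tau(t)|<1,\qquad \sup_{|\tau|\le 2r}\int|g_\tau(t)|\,\dd t<\infty.
\end{gather*}
Substituting $t=s/\sqrt n$ and using dominated convergence, we get
\begin{equation}
\label{eq:saddle}
  \sqrt n\int g_\tau(t)^n\,\dd t\longrightarrow\sqrt{2\pi/K''(\tau)}\qquad\text{uniformly in }|\tau|\le2r.
\end{equation}

Let $p_n$ and $q_n$ be the inverse Fourier transforms of $g^n$ and $g^nL_r$. They are real and smooth, and
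\begin{equation}
\label{eq:ode}
  q_n-r^{-2}q_n''=p_n.
\end{equation}
If $y=nK'(\tau)$ with $|\tau|\le2r$, then moving the line of integration to $\im z=-\tau$ gives
\[
  p_n(y)=\frac{\ee^{nK(\tau)-\tau y}}{2\pi}\int g_\tau(t)^n\,\dd t.
\]
So by \eqref{eq:saddle}, for large $n$ we have $p_n>0$ on the interval
\[
  J_n=[nK'(-2r),\,nK'(2r)].
\]

For $q_n$ we move the line of integration to $\im z=-2r$, crossing the pole of $L_r$ at $-ir$. Since $|g|\le\ee^{K(2r)}$ on the new line,
\[
  q_n(y)=\frac r2\,\ee^{nK(r)-ry}+O\big(\ee^{nK(2r)-2ry}\big),
\]
with a constant that depends only on $r$. For $y\ge nK'(2r)$, the ratio of the error to the main term is at most a constant times
\[
  \exp\big(-n\,[\,rK'(2r)-K(2r)+K(r)\,]\big).
\]
This tends to zero because $K$ is strictly convex. So for large $n$, the function $q_n$ is positive and decays exponentially on $[nK'(2r),\infty)$. The same holds on $(-\infty,nK'(-2r)]$, by moving the line upwards.

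If $q_n$ took a negative value, it would therefore have a negative minimum at an interior point $y$ of $J_n$. There $q_n''(y)\ge0$, and \eqref{eq:ode} would give $p_n(y)<0$, a contradiction. Hence $q_n$ is a probability density with exponential tails.
\end{proof}

Now fix a non-negative additive statistic $\varphi$ on $\Pcr$. The quotients $\hat\mu/\hat\nu$ with $\mu,\nu\in\Pcr$ form a group of meromorphic functions. The formula $\varphi(\hat\mu/\hat\nu)=\varphi(\mu)-\varphi(\nu)$ defines a homomorphism on this group, because $\hat\mu/\hat\nu=\hat\mu'/\hat\nu'$ implies $\mu*\nu'=\mu'*\nu$.

\begin{lemma}
\label{lem:monotone}
Every $h\in\cH$ is such a quotient. If $|h|\le1$ on $\R$, then $\varphi(h)\ge0$.
\end{lemma}

\begin{proof}
If $g$ is as in Lemma~\ref{lem:powers}, then $g=(g^{n+1}L_r)/(g^nL_r)$ is a quotient. Moreover $n\varphi(g)+\varphi(L_r)\ge0$ for all large $n$, so $\varphi(g)\ge0$.

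Given $h\in\cH$, take $c$ larger than the exponent in its growth bound. By \eqref{eq:kc}, $h\ee^{-\eps k_c}$ has the decay required in Lemma~\ref{lem:powers} for every $\eps>0$. Since $\log|h(t)|=O(t^2)$ near $0$, the functions $h\ee^{-Nk_c}$ and $\ee^{-Nk_c}$ both satisfy all the hypotheses of that lemma for large $N$. So $h$ is a quotient.

If $|h|\le1$ on $\R$, then $(\log h)''(0)\le0$, and $h\ee^{-k_c/j}$ satisfies the hypotheses for every integer $j\ge1$. Hence $\varphi(h)+\varphi(\ee^{-k_c})/j\ge0$, and we let $j\to\infty$.
\end{proof}

Monotonicity brings with it a continuity property.

\begin{lemma}
\label{lem:continuity}
Suppose that $h_n\in\cH$ are holomorphic and uniformly bounded on a strip $S_a$, and converge to $1$ locally uniformly there. Then $\varphi(h_n)\to0$.
\end{lemma}

\begin{proof}
Fix a rational $\eps>0$. For large $n$,
\begin{equation}
\label{eq:damped}
  |h_n(t)\ee^{-\eps t^2}|\le1\ \text{ on }\R,\qquad |h_n(z)\ee^{-\eps z^2}|\le\ee^{\eps a^2}\ \text{ on }S_{a/2}.
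\end{equation}
The first inequality holds near $0$ because $\log|h_n|$ is even, vanishes at $0$, and has second derivative tending uniformly to zero there. The rest follows from locally uniform convergence and the uniform bound. By Lemma~\ref{lem:monotone}, $\varphi(h_n)\ge-\eps\varphi(\ee^{-z^2})$ for large $n$. Thus $\liminf_n\varphi(h_n)\ge0$.

Suppose that $\varphi(h_n)\ge\delta>0$ for infinitely many $n$. For each $j$ choose such an index $n_j$, so large that \eqref{eq:damped} holds with $\eps=2^{-j}$ and that $|h_{n_j}-1|\le2^{-j}$ on $S_{a/2}\cap\{|z|\le j\}$. Put $g_j(z)=h_{n_j}(z)\exp(-2^{-j}z^2)$, so that $\varphi(g_j)\ge\delta$. Each product $\prod_{j>N}g_j$ converges locally uniformly on $S_{a/2}$ to a bounded element of $\cH$, whose modulus on $\R$ is at most $1$. By Lemma~\ref{lem:monotone}, $\varphi(\prod_{j\ge1}g_j)\ge N\delta$ for every $N$, which is absurd.
\end{proof}

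For $h\in\cH$, put $\hat V_h(t)=-2t^{-2}\log|h(t)|$ for $t>0$, and $\hat V_h(0)=-(\log h)''(0)$. This function is continuous away from the zeros of $h$, and is bounded below by $-C\ee^{ct}$ for some $C,c$. We first treat the zero-free functions, using Choquet's argument for adapted spaces~\cite{Ch}.

\begin{lemma}
\label{lem:measure}
There is a positive measure $\sigma$ on $[0,\infty)$ satisfying \textup{(a)} such that $\varphi(h)=\int\hat V_h\,\dd\sigma$ for all $h\in\ee^{\cL}$.
\end{lemma}

\begin{proof}
Let $X$ be the space of continuous functions on $[0,\infty)$ of at most exponential growth. The functions $\hat V_h$ with $h\in\ee^{\cL}$ form a linear subspace $E$ of $X$. It contains the functions $k_c(t)/t^2$, so every element of $X$ is dominated in absolute value by an element of $E$.

If $h_1,h_2\in\ee^{\cL}$ and $\hat V_{h_1}\ge\hat V_{h_2}$, then $\varphi(h_1)\ge\varphi(h_2)$, by Lemma~\ref{lem:monotone} applied to $h_1/h_2$. So $\Lambda(\hat V_h)=\varphi(h)$ defines an additive and monotone functional on $E$. For $F\in E$, the additive map $s\mapsto\Lambda(sF)$ is bounded on $[-1,1]$, and so $\Lambda$ is linear. By the M.~Riesz extension theorem, it extends to a positive linear functional on $X$. On compactly supported functions this extension is given by a Radon measure $\sigma$.

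Let $0\le F\in X$, and let $\chi_N$ be continuous cutoff functions with compact support that increase to $1$, with $\chi_N=1$ on $[0,N]$. Then
\[
  0\le F(t)(1-\chi_N(t))\le\ee^{-N}\ee^tF(t).
\]
Hence $\Lambda(F)=\lim_N\Lambda(F\chi_N)=\int F\,\dd\sigma$. This gives both (a) and the representation.
\end{proof}

Write $I(h)=\int\hat V_h\,\dd\sigma$. This is an additive map from $\cH$ to $(-\infty,\infty]$. The weights $w$ will record the difference between $\varphi$ and $I$ on the functions
\[
  m_x(z)=\frac{x^2-z^2}{x^2+z^2},\qquad x>0,
\]
which lie in $\cH$ and have simple zeros at $\pm x$.

\begin{lemma}
\label{lem:zero}
For every $x>0$ we have $0\le I(m_x)\le\varphi(m_x)$.
\end{lemma}

\begin{proof}
The rational function $g_\eps=(m_x^2+\eps)/(1+\eps)$ is positive on $\R$ and tends to $1$ at infinity. It thus has a bounded logarithm on a narrow strip, and lies in $\ee^{\cL}$. On $\R$ we have $m_x^2\le g_\eps\le1$. So Lemmas~\ref{lem:monotone} and~\ref{lem:measure} give $2\varphi(m_x)\ge\varphi(g_\eps)=I(g_\eps)\ge0$. As $\eps\downarrow0$, the functions $\hat V_{g_\eps}$ increase to $2\hat V_{m_x}$, and monotone convergence applies.
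\end{proof}

Define $w(x)=\varphi(m_x)-I(m_x)\ge0$.

To pass to infinitely many zeros, we recall the factorization of bounded holomorphic functions \cite[Chapters~15 and~17]{Ru}. Let $h\in\cH$ be holomorphic and bounded on $S_{2a}$, and put $\lambda=\pi/(4a)$. The map $\zeta=\tanh(\lambda z)$ takes $S_a$ onto the unit disc, and on $S_{a/2}$ we have $1-|\zeta|\ge c\,\ee^{-2\lambda|\re z|}$. Let $z_j=x_j+iy_j$ be the zeros of $h$ in $S_a$, listed with multiplicity. The Blaschke condition in the larger strip $S_{2a}$ gives
\begin{equation}
\label{eq:blaschke}
  \sum_j\ee^{-\lambda|x_j|}<\infty.
\end{equation}

Let $B$ be the Blaschke product of $S_a$ with these zeros, each factor being positive at $0$. It is Hermitian, since the zeros are symmetric under $z\mapsto-\bar z$. The function $h/B$ is bounded and zero-free, so
\begin{equation}
\label{eq:factor}
  h=\frac{B}{B(0)}\,\ee^{-u},
\end{equation}
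where $u$ is Hermitian, $u(0)=0$, and $\re u$ is bounded below on $S_a$. Carath\'eodory's inequality gives $|u|\le C/(1-|\zeta|)$, and hence $u\in\cL$. At a real point $t$, the $j$-th factor of $B$ has modulus
\begin{equation}
\label{eq:tanh}
  \left|\frac{\sinh\lambda(t-z_j)}{\cosh\lambda(t-\bar z_j)}\right|\ge|\tanh\lambda(t-x_j)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cramer}]
\emph{The representation.} We show that
\begin{equation}
\label{eq:rep-h}
  \varphi(h)=I(h)+\sum_{x>0}w(x)\ord_xh
\end{equation}
for every $h\in\cH$ that is bounded on some strip. This includes $h=\hat\mu$ for $\mu\in\Pcr$.

Factor $h$ as in \eqref{eq:factor}. Let $B_n$ be the finite part of $B$ formed from the zeros with $|x_j|\le n$, and put $h_n=B_n\ee^{-u}/B_n(0)$. The function
\[
  \frac{B_n}{B_n(0)}\prod_{0<x\le n}m_x^{-\ord_xh}
\]
is holomorphic and zero-free on a narrow strip, and has non-zero limits as $\re z\to\pm\infty$. So its logarithm is bounded there, and it lies in $\ee^{\cL}$. By Lemma~\ref{lem:measure} and the definition of $w$,
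\begin{equation}
\label{eq:rep-n}
  \varphi(h_n)=I(h_n)+\sum_{0<x\le n}w(x)\ord_xh.
\end{equation}

The quotients $h/h_n$ are bounded by $1/B(0)$ on $S_a$ and converge to $1$ locally uniformly. So $\varphi(h_n)\to\varphi(h)$ by Lemma~\ref{lem:continuity}. For small $\delta>0$, we also have $\hat V_{h_n}\to\hat V_h$ uniformly on $[0,\delta]$. For $t>\delta$,
\[
  \hat V_{h_n}(t)=\frac2{t^2}\big(\re u(t)+\log B_n(0)-\log|B_n(t)|\big).
\]
Here the first term is $\sigma$-integrable, the second converges uniformly, and the third is non-negative and increasing in $n$. Thus $I(h_n)\to I(h)$, and \eqref{eq:rep-n} yields \eqref{eq:rep-h}.

\emph{Admissibility.} Condition (a) is part of Lemma~\ref{lem:measure}, and $U(x)<\infty$ follows from $I(m_x)<\infty$. To prove decay, fix $c>0$ and consider, for large $x$,
\[
  b_x(z)=\frac{k_c(x)-k_c(z)}{k_c(x)+k_c(z)}.
\]
By \eqref{eq:kc}, $\re k_c\ge-1/2$ on $S_{1/c}$, and so $|b_x|^2\le1+8/k_c(x)$ there. Also $b_x=1+O(1/k_c(x))$ locally uniformly. With $N_x=\lfloor k_c(x)^{1/2}\rfloor$, the powers $b_x^{N_x}$ are therefore uniformly bounded and tend to $1$ as $x\to\infty$. Lemma~\ref{lem:continuity} gives $\varphi(b_x)=o(\ee^{-cx/2})$.

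On the real line $|b_x|\le1$, and the only positive zero of $b_x$ is a simple one at $x$. Moreover $|b_x(t)|\le C|t-x|$ for $|t-x|\le1$, where $C\ge1$ depends only on $c$. So \eqref{eq:rep-h} gives
\[
  U(x)\le(x+1)^2\varphi(b_x)+\sigma([x-1,\infty))\log C.
\]
Since $c$ is arbitrary, this and (a) imply (b).

\emph{The converse.} Let $(\sigma,w)$ be admissible. The right-hand side of \eqref{eq:rep} is additive and non-negative, so we need only check that it is finite. Factor $h=\hat\mu$ as in \eqref{eq:factor}. By \eqref{eq:blaschke} and (b), $\sum_{x_j>0}U(x_j)<\infty$. In particular, the sum in \eqref{eq:rep} is finite.

The function $\hat V_\mu$ is bounded on some interval $[0,\delta]$, and $u$ is $\sigma$-integrable by (a). It remains to integrate $-\log|B|$ over $(\delta,\infty)$. We have $-\log|\tanh\lambda s|\le\log^+(1/|s|)+C\ee^{-\lambda|s|}$. So for $t>\delta$, \eqref{eq:tanh} gives
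\[
  -\log|B(t)|\le\sum_j\Big(\log^+\frac1{|t-x_j|}+C\ee^{\lambda t}\ee^{-\lambda|x_j|}\Big).
\]
The exponential terms have a finite integral, by (a) and \eqref{eq:blaschke}. The logarithmic terms with $x_j>0$ contribute at most $\sum_{x_j>0}U(x_j)$. Of the other logarithmic terms, only finitely many are non-zero, and they are bounded on $(\delta,\infty)$.

\emph{Uniqueness.} The characteristic function of $e(\delta_x)$ has no zeros, so \eqref{eq:rep} gives
\begin{equation}
\label{eq:poisson}
  \varphi(e(\delta_x))=\int\frac{2(1-\cos xt)}{t^2}\,\dd\sigma(t),
\end{equation}
where the integrand is $x^2$ at $t=0$. Differentiating twice in $x$ gives the cosine transform of $2\sigma$, so $\varphi$ determines $\sigma$. It then determines $\sum_tw(t)\ord_th$ for all characteristic functions $h$ of measures in $\Pcr$, and hence for their quotients. Taking $h=m_x$ recovers $w(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}

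Suppose that \eqref{eq:nqa} holds, and let $\varphi$ be a non-negative additive statistic on $\P^\omega$ in dimension one. Since $\omega(x)=o(x)$, we have $\Pcr\subseteq\P^\omega$, and Theorem~\ref{thm:cramer} applies to the restriction of $\varphi$. By \eqref{eq:poisson}, the function $f$ of \eqref{eq:f} is even and satisfies
\[
  0\le f(x)\le\sigma([0,\infty))\,x^2.
\]
By Proposition~\ref{prop:local}(iii) it is a polynomial, so $f(x)=cx^2$. Lemma~\ref{lem:lines} now gives part (i) in every dimension.

For part (ii), composing with the projection to the first coordinate reduces the claim to $d=1$. We show that $\ord_t\hat\mu$ is finite for all $\mu\in\P^\omega$ and all $t$. Put
\[
  M_k=\sup_{x\ge0}x^k\ee^{-\omega(x)},\qquad T(r)=\sup_{k\ge0}\frac{r^k}{M_k}.
\]
Choose $x_0\ge1$ such that $\omega(\ee^s)$ is convex for $s\ge\log x_0$. Its slopes tend to infinity, since otherwise $\omega(x)=O(\log x)$ and \eqref{eq:nqa} would hold. So the numbers $M_k$ are finite. They form a log-convex sequence with $M_0=1$, and $\hat\mu$ is smooth with $|\hat\mu^{(k)}|\le M_k\int\ee^{\omega(|x|)}\,\dd\mu(x)$.

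Given $r>x_0$, let $\gamma$ be a slope of $\omega(\ee^s)$ at $s=\log r$, and let $k=\lfloor\gamma\rfloor$. For $x\ge x_0$, convexity gives
\[
  x^k\ee^{-\omega(x)}\le r^k\ee^{-\omega(r)}(r/x)^{\gamma-k}\le r^{k+1}\ee^{-\omega(r)}.
\]
For $x\le x_0$, the same bound holds up to the factor $\ee^{\omega(x_0)}$. Hence $\log T(r)\ge\omega(r)-\log r-\omega(x_0)$, and so
\[
  \int_1^\infty\frac{\log T(r)}{r^2}\,\dd r=\infty.
\]
Under this condition, the Denjoy--Carleman theorem \cite[Theorem~19.11]{Ru} states that a smooth function with $k$-th derivative bounded by $CM_k$ for all $k$ cannot vanish to infinite order at a point unless it is identically zero. As $\hat\mu(0)=1$, the order $\ord_t\hat\mu$ is finite.

Each map $\mu\mapsto\ord_t\hat\mu$ with $t>0$ is therefore a non-negative additive statistic on $\P^\omega$. Consider the measures
\begin{equation}
\label{eq:two-point}
  \mu_t=\tfrac12\big(\delta_{\pi/(2t)}+\delta_{-\pi/(2t)}\big).
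\end{equation}
The zeros of $\hat\mu_t$ are simple and lie at the odd multiples of $t$. If a linear combination of our statistics has $t$ as its largest parameter, then its value at $\mu_t$ is the coefficient of $\ord_t$. So the statistics are linearly independent. \qed

\section{Consequences and other semigroups}

\subsection{Risk premia and the convex order}
\label{sec:premia}

Theorem~\ref{thm:var} yields mean-variance pricing from the weakest form of risk aversion.

\begin{corollary}
Let $1\le p\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi\colon\P^p\to\R$ is additive and $\Phi(\mu)\le\E{\mu}$ for all $\mu$, then $\Phi(\mu)=\E{\mu}-c\Var(\mu)$ for some $c\ge0$.
\item If $\Phi\colon\P^p(\R^d)\to\R$ is additive and $\Phi(\mu)\ge\Phi(\delta_{\E{\mu}})$ for all $\mu$, then $\Phi(\mu)=A(\E{\mu})+\Var_Q(\mu)$ for some additive $A\colon\R^d\to\R$ and some positive semidefinite $Q$.
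\end{enumerate}
In both cases the variance term is absent when $p<2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:var} to $\E{\mu}-\Phi(\mu)$ and to $\Phi(\mu)-\Phi(\delta_{\E{\mu}})$, respectively.
\end{proof}

Every statistic that is monotone for the convex order satisfies the inequality in (ii). So the corollary contains the characterizations of the variance in~\cite{PST,W}, and extends them to $\R^d$.

\subsection{Further examples}

In Theorem~\ref{thm:cramer}, an atom of $\sigma$ at $0$ gives the variance, and condition (b) forbids atoms elsewhere. The choice $\dd\sigma(t)=\frac12t^2\,\dd t$ on $[0,a]$ gives $-\int_0^a\log|\hat\mu(t)|\,\dd t$, the functional that Khinchin used in his decomposition theorem (see~\cite{RS}). Taking such measures $\sigma$ on short intervals shows that $\varphi(\mu)\ge\varphi(\nu)$ holds for all non-negative additive statistics on $\Pcr$ if and only if $|\hat\mu|\le|\hat\nu|$ on $\R$.

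If $\sigma=0$ and $w$ is any bounded non-negative function supported in $[1,2]$, then $(\sigma,w)$ is admissible. For the measures \eqref{eq:two-point} we get $\varphi(\mu_t)=w(t)$ when $t\in[1,2]$. So $\Pcr$ carries non-negative additive statistics that are not Borel measurable for the weak topology.

The shape of the domain matters in Theorem~\ref{thm:var}. The tail statistic $\lim_nn\,\mu((n,\infty))$ of~\cite{FMT} is additive and non-negative on the semigroup where the limit exists and is finite. That semigroup is not defined by the finiteness of an integral, and the summation argument in Proposition~\ref{prop:local} is not available there.

\subsection{Overview of semigroups considered}

Let $\P_{[\beta]}$ denote $\P^\omega$ for a weight equal to $x/(\log x)^\beta$ for large $x$. For $\beta>1$ and $0<p<2$, our results on the line can be summarized as follows:
\[
  \underbrace{\Pcr\subset\P_{[1]}}_{\text{infinite-dimensional cone}}
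  \subset\ \underbrace{\P_{[\beta]}\subset\P^\infty\subset\P^2}_{\text{multiples of the variance}}
  \ \subset\ \underbrace{\P^p\subset\P}_{\text{zero only}}.
\]
The list of statistics is complete for each of these semigroups except $\P_{[1]}$.

\section{Open questions}

Several natural cases are not covered by our results.
\begin{itemize}
\item When \eqref{eq:nqa} fails, what are all the non-negative additive statistics on $\P^\omega$? For $\omega(x)=o(x)$, their restrictions to $\Pcr$ have the form \eqref{eq:rep}, but we do not know which pairs $(\sigma,w)$ occur.
\item On compactly supported measures there are further examples, such as the length of the convex hull of the support, the variance of an exponential tilt, and the multiplicity of a non-real zero of $\hat\mu$. Is there a representation that accounts for all of them?
\item What replaces the sum over zeros in Theorem~\ref{thm:cramer} on $\R^d$, where the zero set of $\hat\mu$ is a real analytic variety?
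\item Does Theorem~\ref{thm:var}(i) hold on an infinite-dimensional Hilbert space? Our proof depends on the kernels of Lemma~\ref{lem:kernels}, which are finite-dimensional objects.
\end{itemize}

\end{document}
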